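\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{{\mathbf Z}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\EX}{\mathbf E}
\newcommand{\sumstar}{\sideset{}{^*}\sum}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Triple correlation of the graph of $n^2\alpha$]
{The triple correlation of the graph of $n^2\alpha$ modulo one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{}
The {\em graph} of the sequence $n^2\alpha$ modulo one is the set of points
$$
\Big(\frac nN,\ n^2\alpha \bmod 1\Big),\qquad 1\le n\le N,
$$
on the cylinder $[0,1]\times\R/\Z$. A rectangle of width $H/N$ and height
$1/H$ holds one of these points on average. When $\alpha$ is badly
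approximable, that is $\inf_{k\ge1}k\|k\alpha\|>0$, one expects the points
to look like independent random points when viewed through such rectangles.
A basic example is $\alpha=\sqrt2$. Here $\|x\|$ is the distance from $x$
to $\Z$.

This is tested by the correlation sums. For $r\ge2$ and a continuous,
compactly supported function $f$ on $(\R^2)^{r-1}$, put
\begin{equation}\label{def R}
R_r(f;N,H)=\frac1N\sumstar_{1\le n_0,\dots,n_{r-1}\le N}\
\sum_{m\in\Z^{r-1}}f(z_1,\dots,z_{r-1}),
\end{equation}
where the star indicates that the $n_i$ are distinct, and
$$
z_i=\Big(\frac{n_i-n_0}{H},\ H(n_i^2\alpha-n_0^2\alpha+m_i)\Big).
$$
Let $H\to\infty$ with $H=o(N)$. If the numbers $n^2\alpha$ are replaced by
independent uniform random variables, the expectation of \eqref{def R} tends
to $\int f$. We therefore call the $r$-level correlation {\em Poissonian} if
$R_r(f;N,H)\to\int f$ for every $f$.

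Square windows correspond to $H=\sqrt N$. In that case \eqref{def R} is the
usual correlation sum of $N$ points in two dimensions, at the scale
$N^{-1/2}$ of their mean spacing. In general, \eqref{def R} measures the
correlations of $n^2\alpha \bmod 1$ inside blocks of about $H$ consecutive
terms, at the mean spacing of a block.

\subsection{Results}
We determine the triple correlation for individual $\alpha$, in a range
which includes square windows.

\begin{thm}\label{thm:real}
The pair and triple correlations of the graph of $n^2\alpha$ are Poissonian
in each of the following cases.
\begin{enumerate}
\item $\alpha$ is badly approximable, $H\to\infty$ and
$H^2\le N(\log N)^{1/13}$.
\item $\alpha$ is any irrational number, $H=\sqrt N$, and $N$ runs through
the denominators of the convergents of $\alpha$.
\end{enumerate}
\end{thm}

For $\alpha=a/q$ and $N=q$ the graph is the parabola $y\equiv ax^2\pmod q$.
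Here we need no assumption on $a$, other than coprimality, and none on the
factorization of $q$.

\begin{thm}\label{thm:modular}
Fix $\epsilon>0$. Let $q\to\infty$, let $a$ be coprime to $q$, and suppose
that
$$
q^{1/3+\epsilon}\le H\le q^{1/2}(\log q)^{1/26}.
$$
Then for $\alpha=a/q$ and $N=q$ the pair and triple correlations are
Poissonian, uniformly in $a$ and $H$.
\end{thm}

The exponent $1/3$ cannot be lowered, see Remark~\ref{rem:sharp}.

\begin{cor}\label{cor:boxes}
Fix $\lambda>0$. Let $Z$ be the number of points of the parabola
$y\equiv ax^2\pmod q$ in a uniformly random translate of the square
$[0,\sqrt{\lambda q}\,]^2$ in $(\R/q\Z)^2$. As $q\to\infty$, uniformly for
$(a,q)=1$, the first three moments of $Z$ tend to those of a Poisson
variable of mean $\lambda$. Moreover
$$
\operatorname{Prob}(Z=0)\ge\frac{(2-\lambda)(\lambda^2-3\lambda+6)}{12}+o(1).
$$
In particular, for $\lambda<2$ a positive proportion of the squares are
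empty.
\end{cor}

For typical $\alpha$ the blocks may be longer.

\begin{thm}\label{thm:ae}
Fix $0<\vartheta<2/3$ and let $H=N^\vartheta$. Then for almost all $\alpha$
the pair and triple correlations are Poissonian.
\end{thm}

These results fall short of the main conjecture of the subject, that the
spacings of the one-dimensional sequence $n^2\alpha\bmod1$ are Poissonian.
That conjecture concerns a single block, $H=N$, and the usual approach to
it needs all orders $r$. We prove nothing about $H=N$ or about $r\ge4$.

\subsection{Comparison with earlier work}
Rudnick and Zaharescu \cite{RZ} proved that almost every dilate of a
lacunary sequence has Poissonian correlations of all orders. For
$n^2\alpha$, Rudnick and Sarnak \cite{RS} obtained the pair correlation for
almost all $\alpha$, and conjectured Poisson statistics for badly
approximable $\alpha$. Both papers explain why their method stops at the
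triple correlation of $n^2\alpha$: its variance in $\alpha$ is unbounded.

The one-dimensional pair correlation is now known for every $\alpha$ of
irrationality exponent less than three \cite{PC}; see also \cite{HB}. At
higher orders much less is known. Rudnick, Sarnak and Zaharescu \cite{RSZ}
treat all orders along a subsequence, for $\alpha$ having suitable
approximations $|\alpha-a/q|<q^{-3}$. Technau and Walker \cite{TW} obtain
the triple correlation for almost all $\alpha$, in windows which exceed the
mean spacing by a power of $N$. Lutsko, Rome and Technau \cite{LRT} obtain
the $r$-level correlation of $n^d\alpha$ for almost all $\alpha$ when
$d>(2r)^{4r}$. Their introduction also describes earlier work of Sinai and
Pellegrinotti on quadratic polynomials with random coefficients. For slowly
growing powers $\alpha n^\theta$ there are results for individual $\alpha$
\cite{LT}. We know of no earlier asymptotic formula for a correlation of
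order three, at the mean spacing, for a quadratic sequence with a given
badly approximable coefficient.

The method of \cite{RSZ} rests on Weil's bound for curves over finite
fields. In the setting of Theorem~\ref{thm:modular}, with $q$ prime, it
gives an error of about $\sqrt q$ for each of about $(q/H)^2$ curves,
against a main term of size $q$. This requires $H>q^{3/4}$, far from square
windows.

We use a Fourier expansion in the slope $2n_0\alpha$ instead. The
coefficients have the shape
\begin{equation}\label{shape}
\frac1{H^2}\sum_{\substack{j_1h_1+j_2h_2=k\\ j_i,h_i\ll H}}
e\big(\alpha(j_1h_1^2+j_2h_2^2)\big),\qquad e(x)=e^{2\pi ix}.
\end{equation}
For $k=0$ the solutions can be parametrized, and Weyl differencing applies.
Once $H$ reaches $\sqrt N$, nonzero $k$ enter. The trivial bound for
\eqref{shape} is then as large as the main term, and the sum runs over
integer matrices of a fixed large determinant, where no such parametrization
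is available.

The saving comes from prime factors. The sum \eqref{shape} is a convolution
$\sum_m\gamma(m)\gamma(k-m)$, where $\gamma(m)$ is a sum over
factorizations $m=jh$. When $m$ is weighted by $|\gamma(m)|^2$, it
typically has $2\log\log H$ prime factors, while $k-m$ has only
$\log\log H$. The two factors of the convolution are therefore concentrated
on almost disjoint sets. The observation about products goes back to
Erd\H os's work on the multiplication table \cite{Erdos}. The idea of
bounding a shifted convolution by taking absolute values and sieving is
Holowinsky's \cite{Hol}. Our $\gamma$ is not multiplicative, so the
distribution of $|\gamma|^2$ in progressions has to be found by other
means. It follows from the estimate for $k=0$.

\subsection{Plan of the paper}
In section~\ref{sec:weyl} we estimate the exponential sum attached to $k=0$.
In section~\ref{sec:fourier} we use it to evaluate the mean and to bound all
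other Fourier coefficients. Theorems~\ref{thm:real} and \ref{thm:modular}
and Corollary~\ref{cor:boxes} are deduced in section~\ref{sec:conv}, and
Theorem~\ref{thm:ae} in section~\ref{sec:ae}.

We write $\tau(n)$ for the number of positive divisors of $n\neq0$, and
$\omega(n)$ for the number of its distinct prime factors. Implied constants
may depend on the test functions, on $\delta$ below and on an arbitrarily
small $\epsilon>0$.

\section{An exponential sum}\label{sec:weyl}

Fix $0<\delta\le1/2$. In this section and the next, $H$ is large and we
assume that there are coprime integers $a,q$ with
\begin{equation}\label{dioph}
\Big|\alpha-\frac aq\Big|\le\frac1{q^2},\qquad H^\delta\le q\le H^{3-\delta}.
\end{equation}
All estimates are uniform in such $\alpha$.

We use the classical inequality (see \cite[Chapter 13]{IK})
$$
\sum_{1\le n\le X}\min(Y,\|n\alpha\|^{-1})\ll\Big(\frac Xq+1\Big)(Y+q\log2q).
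$$
If $XY\asymp H^3$, $1\le Y\ll H$ and $d\ge1$ is an integer, it gives
\begin{equation}\label{vin}
\sum_{0<|n|\le X}\min(Y,\|dn\alpha\|^{-1})
\ll dH^{3+\epsilon}(H^{-\delta}+Y^{-1}).
\end{equation}
We also note that if $d\rho'\in\Z$ then
\begin{equation}\label{shift}
\min(Y,\|n\alpha+\rho'\|^{-1})\le d\min(Y,\|dn\alpha\|^{-1}).
\end{equation}

\begin{lem}\label{lem:weyl}
Let $F_1,F_2\in C_c^\infty(\R^2)$, let $d\geq 1$ be an integer, and let
$\rho\in\frac1d\Z$. Then
\begin{multline*}
\sum_{\substack{jh=j'h'\ne0\\ h\ne h'}}
F_1\Big(\frac hH,\frac jH\Big)F_2\Big(\frac{h'}H,\frac{j'}H\Big)
e\big(\alpha(jh^2-j'h'^2)+\rho jh\big)\\
\ll dH^{2-\delta/50}.
\end{multline*}
\end{lem}

\begin{proof}
Suppose that the $F_i$ are supported in $[-C,C]^2$. Each solution can be
written uniquely as
$$
h=gx,\quad h'=gy,\quad j=ty,\quad j'=tx,
$$
with $g\ge1$, $t\ne0$, $(x,y)=1$ and $xy(x-y)\ne0$. Let $\chi(x,y)$ be the
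indicator of the last two conditions. The phase becomes
$$
\phi=\alpha tg^2xy(x-y)+\rho tgxy.
$$

Split the sum into $O(\log H)$ ranges $A\le\max(|x|,|y|)<2A$, where
$1\le A\le CH$ is a power of $2$. In such a range $g,|t|\le B$, where
$B=CH/A$. The weight is a function of $(t/B,g/B,x/A,y/A)$ with bounded
derivatives, and the range is a union of boundedly many boxes. By partial
summation it suffices to show that
\begin{equation}\label{goal}
S:=\sum_{t,g,x,y}\chi(x,y)e(\phi)\ll dH^{2-\delta/40+\epsilon}
\end{equation}
for every box contained in the range. Put $\sigma=\delta/10$. By
Cauchy--Schwarz,
\begin{equation}\label{cs}
|S|^2\ll A^2B\sum_{t,x,y}\chi(x,y)\Big|\sum_ge(\phi)\Big|^2.
\end{equation}

\medskip\noindent{\bf Case 1:} $A,B\ge H^\sigma$.
Drop $\chi$ from \eqref{cs} and expand the square, with variables $g,g'$.
Apply Cauchy--Schwarz again, keeping only the sum over $x$ inside. Summing
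over $t$ gives
$$
|S|^4\ll A^5B^5\sum_{y,g,g',x,x'}\min(B,\|n\alpha+\rho'\|^{-1}),
$$
where $\rho'\in\frac1d\Z$ depends on the variables, and
$$
n=y(g-g')(g+g')(x-x')(x+x'-y)\ll A^3B^2.
$$
There are $O(A^2B^2+A^3B)$ tuples with $n=0$. Each $n\ne0$ comes from
$O(H^\epsilon)$ tuples, because the five factors determine the tuple. By
\eqref{shift} and \eqref{vin},
$$
|S|^4\ll d^2H^{8+\epsilon}(H^{-\delta}+A^{-1}+B^{-1})
\ll d^2H^{8-\sigma+\epsilon},
$$
which implies \eqref{goal}.

\medskip\noindent{\bf Case 2:} $A<H^\sigma$.
Now $B\gg H^{\delta}$. Keep $\chi$ in \eqref{cs}, expand the square and sum
over $t$:
$$
|S|^2\ll A^2B\sum_{x,y,g,g'}\chi(x,y)\min(B,\|n\alpha+\rho'\|^{-1}),
$$
where $n=xy(x-y)(g-g')(g+g')\ll A^3B^2$. Here $n=0$ only when $g=g'$, and
these terms contribute $O(A^2B^2)$ to the sum. Each $n\neq0$ occurs
$O(H^\epsilon)$ times. Hence $|S|^2\ll d^2AH^{4-\delta+\epsilon}$, which
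implies \eqref{goal}.

\medskip\noindent{\bf Case 3:} $B<H^\sigma$.
Now $A\gg H^\delta$. In particular $A\ge2$, so $\chi$ is just the indicator
of $(x,y)=1$. By M\"obius inversion $|S|\le\sum_{l<2A}|S_l|$, where $S_l$ is
the sum of $e(\phi)$ over the points of the box with $l\mid x$ and
$l\mid y$. Trivially $S_l\ll H^2/l^2$, so the terms with $l>H^\sigma$
contribute $O(H^{2-\sigma})$.

For $l\le H^\sigma$, the phase is a quadratic polynomial in $x/l$ with
leading coefficient $\alpha l^2tg^2y$. Cauchy--Schwarz in $t,g,y$ and Weyl
differencing give
$$
|S_l|^2\ll AB^2\sum_{t,g,y}\ \sum_{|s|\le4A}\min(A,\|l^2n\alpha\|^{-1}),
\qquad n=2tg^2ys\ll A^2B^3.
$$
The terms with $n=0$ contribute $O(A^2B^2)$ to the sum, and each $n\ne0$
occurs $O(H^\epsilon)$ times. By \eqref{vin},
$|S_l|^2\ll l^2BH^{4-\delta+\epsilon}$. Therefore
$$
S\ll H^{2-\sigma}+H^{2+5\sigma/2-\delta/2+\epsilon}\ll H^{2-\delta/10},
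$$
and \eqref{goal} holds in this case too.
\end{proof}

\section{The Fourier coefficients}\label{sec:fourier}

\subsection{Expansion in the slope}
Call $f:\R^2\to\mathbf C$ {\em admissible} if
$$
f(u,x)=\int_\R F(u,\xi)e(x\xi)\,d\xi
$$
for some $F\in C_c^\infty(\R^2)$. Let $f_1,f_2$ be admissible, with
corresponding $F_1,F_2$. By Poisson summation,
\begin{align*}
G_i(h,\theta)&:=\sum_{m\in\Z}f_i\Big(\frac hH,\ H(\alpha h^2+\theta h+m)\Big)\\
&=\frac1H\sum_{j\in\Z}F_i\Big(\frac hH,\frac jH\Big)e(\alpha jh^2+\theta jh).
\end{align*}
From now on $h,h_1,h_2$ denote nonzero integers. We obtain trigonometric
polynomials of degree $O(H^2)$,
\begin{equation}\label{expansions}
\begin{split}
\sum_{h}G_i(h,\theta)&=\sum_m\gamma_i(m)e(m\theta),\\
\sum_{h_1\ne h_2}G_1(h_1,\theta)G_2(h_2,\theta)&=\sum_kc(k)e(k\theta),
\end{split}
\end{equation}
with coefficients
\begin{align}
\gamma_i(m)&=\frac1H\sum_{jh=m}F_i\Big(\frac hH,\frac jH\Big)e(\alpha jh^2),
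\notag\\
c(k)&=\frac1{H^2}\sum_{\substack{j_1h_1+j_2h_2=k\\ h_1\ne h_2}}\
\prod_{i=1}^2F_i\Big(\frac{h_i}H,\frac{j_i}H\Big)e(\alpha j_ih_i^2).
\label{def c}
\end{align}
For any real $\alpha$ we have
\begin{equation}\label{trivial}
\gamma_i(0)=\int f_i+O(H^{-1}),\qquad
\gamma_i(m)\ll\frac{\tau(m)}H\quad(m\ne0).
\end{equation}

\subsection{The mean}
\begin{lem}\label{lem:mean}
We have $c(0)=\int f_1\int f_2+O(H^{-\delta/50})$.
\end{lem}

\begin{proof}
If $j_1h_1+j_2h_2=0$, then $j_1$ and $j_2$ are both zero or both nonzero.
The terms of the first kind give $\int f_1\int f_2+O(H^{-1})$. To the others
apply Lemma~\ref{lem:weyl}, with $\rho=0$, $j'=-j_2$, and $F_2(u,-\xi)$ in
place of $F_2(u,\xi)$.
\end{proof}

\subsection{Distribution in progressions}
Let $\gamma$ be either of the $\gamma_i$, and $F$ the corresponding $F_i$.
For $v\in\Z$ define
$$
\varrho_v(d)=d^{-2}\,\#\{(j,h)\bmod d:\ jh\equiv v\pmod d\}.
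$$
This is a multiplicative function of $d$, and for a prime $p$,
\begin{equation}\label{densities}
\varrho_v(p)=\begin{cases}(2p-1)/p^2,&p\mid v,\\ (p-1)/p^2,&p\nmid v.\end{cases}
\end{equation}

\begin{lem}\label{lem:prog}
For $1\le d\le H$ and $v\in\Z$,
$$
M(d,v):=\sum_{\substack{m\equiv v\ (\mathrm{mod}\ d)\\ m\ne0,v}}|\gamma(m)|^2
=\varrho_v(d)\int|F|^2+O(dH^{-\delta/50}).
$$
\end{lem}

\begin{proof}
If $v\neq0$, the term $m=v$ may be restored at a cost of $O(H^{-1})$, by
\eqref{trivial}. Expand $|\gamma(m)|^2$ as a sum over $jh=j'h'=m$.

The terms with $h=h'$ have $j=j'$, and contribute
$$
\frac1{H^2}\sum_{\substack{jh\equiv v\ (\mathrm{mod}\ d)\\ jh\ne0}}
\Big|F\Big(\frac hH,\frac jH\Big)\Big|^2
=\varrho_v(d)\int|F|^2+O\Big(\frac dH\Big).
$$
Indeed, each of the at most $d^2$ residue classes of $(j,h)$ gives a Riemann
sum equal to $d^{-2}\int|F|^2+O(1/(dH))$, and the pairs with $jh=0$ account
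for $O(1/H)$ in all.

In the terms with $h\ne h'$, detect the congruence by
$\frac1d\sum_{s\bmod d}e(s(jh-v)/d)$. Then apply Lemma~\ref{lem:weyl} to
$F$ and $\overline F$, with $\rho=s/d$.
\end{proof}

Put $U=(\log\log H)^2$ and $y=H^{1/U}$. Let $\mathcal P$ be any set of
primes not exceeding $y$, and let $\nu(n)$ be the number of primes in
$\mathcal P$ which divide $n$.

\begin{lem}\label{lem:sieve}
Uniformly for $0<w\le2$, for integers $v\ll H^2$ and in $\mathcal P$,
$$
\sum_{m\ne0,v}|\gamma(m)|^2w^{\nu(m-v)}
=\int|F|^2\prod_{p\in\mathcal P}\big(1+(w-1)\varrho_v(p)\big)
+O\big((\log H)^{-10}\big).
$$
\end{lem}

\begin{proof}
Let $\Pi$ be the product of the primes in $\mathcal P$. Since
$$
w^{\nu(n)}=\sum_{d\mid(n,\Pi)}(w-1)^{\omega(d)},
$$
the left side equals $\sum_{d\mid\Pi}(w-1)^{\omega(d)}M(d,v)$. The main term
is the same sum with $\varrho_v(d)\int|F|^2$ in place of $M(d,v)$. Note that
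$|w-1|\le1$.

Let $\eta=\delta/200$. By Lemma~\ref{lem:prog}, the parts of the two sums
with $d\le H^\eta$ differ by $O(H^{-2\eta})$.

For $d>H^\eta$ we use Rankin's trick. If also $d\mid\Pi$, then
$$
1\le(d/H^\eta)^{1/\log y}\le \exp(-\eta U)\,3^{\omega(d)}.
$$
Now $\sum_{d\mid(n,\Pi)}3^{\omega(d)}=4^{\nu(n)}\le\tau(n)^2$. By
\eqref{trivial}, Cauchy--Schwarz and the bound
$\sum_{n\le X}\tau(n)^4\ll X(\log X)^{15}$, we get
\begin{align*}
\sum_{\substack{d\mid\Pi\\ d>H^\eta}}M(d,v)
&\ll\frac{\exp(-\eta U)}{H^2}\sum_{\substack{m\ll H^2\\ m\ne0,v}}
\tau(m)^2\tau(m-v)^2\\
&\ll \exp(-\eta U)(\log H)^{15}.
\end{align*}
Likewise
$$
\sum_{\substack{d\mid\Pi\\ d>H^\eta}}\varrho_v(d)
\le \exp(-\eta U)\prod_{p\le y}\Big(1+\frac6p\Big)
\ll \exp(-\eta U)(\log H)^6.
$$
Since $\exp(-\eta U)$ decays faster than any power of $\log H$, the lemma
follows.
\end{proof}

\subsection{The nonzero frequencies}
The next bound is the main step.

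\begin{prop}\label{prop:decay}
Uniformly for $k\ne0$ we have $c(k)\ll(\log H)^{-1/12}$.
\end{prop}

\begin{proof}
We may assume $k\ll H^2$. Restoring the terms $h_1=h_2$ in \eqref{def c}
costs $O(\tau(k)/H)$, because in them $h_1\mid k$ and $j_1$ determines
$j_2$. The completed sum is $\sum_m\gamma_1(m)\gamma_2(k-m)$. By
\eqref{trivial}, its terms $m=0$ and $m=k$ are also $O(\tau(k)/H)$. Thus
$$
|c(k)|\le\sum_{m\ne0,k}|\gamma_1(m)||\gamma_2(k-m)|+O(H^{-1/2}).
$$

Let $\mathcal P$ be the set of primes $p\le y$ not dividing $k$. As $k$ has
$O(\log H)$ prime factors, the sum of their reciprocals is
$O(\log\log\log H)$. Hence
$$
L:=\sum_{p\in\mathcal P}\frac1p=(1+o(1))\log\log H,
$$
uniformly in $k$. Take $w=\sqrt2$. By Cauchy--Schwarz, the sum over $m$ is
at most $(\Sigma_1\Sigma_2)^{1/2}$, where
$$
\Sigma_1=\sum_{m\ne0,k}|\gamma_1(m)|^2w^{\nu(m-k)},\qquad
\Sigma_2=\sum_{m\ne0}|\gamma_2(m)|^2w^{-\nu(m)}.
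$$
Apply Lemma~\ref{lem:sieve} with $v=k$ to the first sum and with $v=0$ to
the second. By \eqref{densities}, for $p\in\mathcal P$ the local density is
$1/p+O(p^{-2})$ in the first case and $2/p+O(p^{-2})$ in the second.
Therefore
$$
\Sigma_1\ll\exp\big((w-1)L\big),\qquad
\Sigma_2\ll\exp\big(2(w^{-1}-1)L\big).
$$
It follows that
$$
c(k)\ll\exp\big(-(\tfrac32-\sqrt2)L\big).
$$
Since $\frac32-\sqrt2=0.0857\ldots>\frac1{12}$, this proves the
proposition.
\end{proof}

\section{Convergence for individual $\alpha$}\label{sec:conv}

\subsection{The correlation measures}
It is convenient to record the position of the block as well. For $r=2,3$
let $\mu_r$ be the measure on $\R\times(\R^2)^{r-1}$ which puts mass $1/N$
at $(n/N,z_1,\dots,z_{r-1})$, where
$$
z_i=\Big(\frac{h_i}H,\ H(\alpha h_i^2+2n\alpha h_i+m_i)\Big),
$$
for each choice of integers $n,m_i$ and of distinct nonzero integers $h_i$.
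These are the $z_i$ of \eqref{def R}, with $n_0=n$ and $n_i=n+h_i$.

Suppose that $H=o(N)$ and that $\mu_r$ converges vaguely to Lebesgue
measure. For $f\ge0$, fixed $\epsilon>0$ and large $N$,
$$
\mu_r(\mathbf 1_{[\epsilon,1-\epsilon]}\otimes f)\le R_r(f;N,H)
\le\mu_r(\mathbf 1_{(0,1]}\otimes f).
$$
Hence the $r$-level correlation is Poissonian.

By a {\em product test function} we mean
$W\otimes f_1\otimes\dots\otimes f_{r-1}$, where
$\widehat W\in C_c^\infty(\R)$ and the $f_i$ are admissible. For each
integer $T\ge1$ fix a nonnegative product test function $\Theta_T$ which is
positive on $[-T,T]^{2r-1}$. For $\xi\in\R^{2r-1}$ the function
$\Theta_{T,\xi}(z)=\Theta_T(z)e(\xi\cdot z)$ is again a product test
function.

\begin{lem}\label{lem:vague}
Suppose that for each $T$ we have
$\mu_r(\Theta_{T,\xi})\to\int\Theta_{T,\xi}$ along a given sequence, for
$\xi=0$ and for almost every $\xi$. Then $\mu_r$ converges vaguely to
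Lebesgue measure along that sequence.
\end{lem}

\begin{proof}
The positive measures $\Theta_T\mu_r$ have bounded mass. So their Fourier
transforms are uniformly bounded, and they converge almost everywhere. By
Fourier inversion and dominated convergence,
$\mu_r(\Theta_T\psi)\to\int\Theta_T\psi$ for every $\psi\in C_c^\infty$.
Every function in $C_c^\infty$ has the form $\Theta_T\psi$ for some $T$.
\end{proof}

Let $\widehat W$ be supported in $[-C,C]$, and let $N>2C$. By Poisson
summation,
$$
V(k):=\frac1N\sum_{n\in\Z}W\Big(\frac nN\Big)e(2kn\alpha)
=\sum_{l\in\Z}\widehat W\big(N(l-2k\alpha)\big).
$$
Thus $V(0)=\int W$ and $V(k)\ll1$, and $V(k)=0$ unless
$\|2k\alpha\|\le C/N$. Put
$$
\mathcal K_C=\{k\in\Z:\ 0<|k|\le CH^2,\ \|2k\alpha\|\le C/N\}.
$$
Take $\theta=2n\alpha$ in \eqref{expansions} and sum over $n$. If $C$ is
large in terms of the test functions, we get
\begin{align}
\mu_2(W\otimes f_1)&=\gamma_1(0)\int W
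+O\Big(\sum_{k\in\mathcal K_C}|\gamma_1(k)|\Big),\label{mu2}\\
\mu_3(W\otimes f_1\otimes f_2)&=c(0)\int W
+O\Big(\sum_{k\in\mathcal K_C}|c(k)|\Big).\label{mu3}
\end{align}

\begin{prop}\label{prop:criterion}
Consider a sequence of triples $(\alpha,N,H)$ with $H\to\infty$ and
$H=o(N)$. Suppose that \eqref{dioph} holds with a fixed $\delta$, and that
for every fixed $C$,
\begin{equation}\label{few}
\#\mathcal K_C=o\big((\log H)^{1/12}\big).
\end{equation}
Then $\mu_2$ and $\mu_3$ converge vaguely to Lebesgue measure. In particular
the pair and triple correlations are Poissonian.
\end{prop}

\begin{proof}
Insert \eqref{trivial} into \eqref{mu2}, and insert Lemma~\ref{lem:mean}
and Proposition~\ref{prop:decay} into \eqref{mu3}. This gives convergence
for all product test functions, and Lemma~\ref{lem:vague} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:real}}
Let $\alpha$ be badly approximable. The ratios of successive convergent
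denominators are bounded, so \eqref{dioph} holds with $\delta=1/2$ for large
$H$. If $k\ne k'$ lie in $\mathcal K_C\cup\{0\}$, then
$\|2(k-k')\alpha\|\le2C/N$, which forces $|k-k'|\gg_{\alpha,C} N$. So either
$\mathcal K_C$ is empty, or $H^2\gg_{\alpha,C} N$ and
$$
\#\mathcal K_C\ll_{\alpha,C} H^2/N\ll(\log H)^{1/13}.
$$
This gives \eqref{few} and proves (1).

For (2), let $N=q$ be a convergent denominator. Then \eqref{dioph} holds
because $q=H^2$. We have $\|n\alpha\|\ge1/(2q)$ for $0<|n|<q$, so an
interval of length less than $q/2$ contains at most $4C+1$ elements of
$\mathcal K_C$. Hence $\#\mathcal K_C=O_C(1)$. \qed

\subsection{Proof of Theorem~\ref{thm:modular}}
The bounds on $H$ give \eqref{dioph} for the fraction $a/q$ itself, with
$\delta$ depending only on $\epsilon$. The condition $\|2ka/q\|\le C/q$
confines $k$ to $O_C(1)$ residue classes modulo $q$. Thus
$$
\#\mathcal K_C\ll_C1+H^2/q\ll(\log H)^{1/13}.
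$$
Proposition~\ref{prop:criterion} applies to every sequence of such triples
$(a,q,H)$, which gives the uniformity. \qed

\begin{remark}\label{rem:sharp}
Take $a=1$ and $H\to\infty$ with $H=o(q^{1/3})$. The pair correlation is
still Poissonian, since its proof did not use \eqref{dioph}. But every
close pair with indices $n,n+h$ extends to the triple $n,n+h,n-h$, for which
$$
z_1+z_2=(0,\,2Hh^2/q)=o(1).
$$
So a positive amount of the mass of $\mu_3$ accumulates on the null set
$z_1+z_2=0$, and the triple correlation is not Poissonian.
\end{remark}

\subsection{Proof of Corollary~\ref{cor:boxes}}
Take $\alpha=a/q$, $N=q$ and $H=\sqrt q$. Let
$\mathcal B=[0,\sqrt\lambda\,]^2$ and
$$
f(z_1,\dots,z_{r-1})=\operatorname{area}\Big(\mathcal B\cap
\bigcap_{i=1}^{r-1}(\mathcal B-z_i)\Big).
$$
Then $\int f=\lambda^r$. Clearly $\EX Z=\lambda$. For $r=2,3$ and large
$q$,
$$
\EX\,Z(Z-1)\cdots(Z-r+1)=\mu_r(\mathbf 1_{(0,1]}\otimes f)\to\lambda^r,
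$$
by the vague convergence just proved. These are the factorial moments of a
Poisson variable.

To pass from three moments to empty windows we use a cubic polynomial, in
the spirit of the work of Aistleitner, Blomer and Radziwi\l\l\ on long gaps
\cite{ABR}. The polynomial
$$
(Z-1)(Z-3)(Z-4)=Z(Z-1)(Z-2)-5Z(Z-1)+12Z-12
$$
is nonnegative at the positive integers and equals $-12$ at $0$. Taking
expectations,
$$
-12\operatorname{Prob}(Z=0)\le\lambda^3-5\lambda^2+12\lambda-12+o(1),
$$
which is the stated inequality. \qed

\section{Almost all $\alpha$}\label{sec:ae}

For longer blocks $\mathcal K_C$ is too large for
Proposition~\ref{prop:decay}. We replace that proposition by a power saving
which holds on average. In this section we display the dependence on
$\alpha$, writing $c_\alpha(k)$ and $\mathcal K_C(\alpha)$.

\subsection{A mean value estimate}
The following lemma does not assume \eqref{dioph}.

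\begin{lem}\label{lem:L1}
For fixed $C$ and $N>2C$,
$$
\int_0^1\sum_{k\in\mathcal K_C(\alpha)}|c_\alpha(k)|\,d\alpha
\ll H^\epsilon\Big(\frac{H^{3/2}}N+\frac{H^3}{N^2}\Big).
$$
\end{lem}

\begin{proof}
Fix $0<|k|\le CH^2$. By the divisor bound, the sum \eqref{def c} has
$O(H^{2+\epsilon})$ nonzero terms. In each of them
$$
\Phi:=j_1h_1^2+j_2h_2^2\equiv j_1h_1(h_1-h_2)\pmod k.
$$
We count the terms with $\Phi$ in a given class modulo $k$. The integer
$j_1h_1(h_1-h_2)$ can take $O(H^3/|k|)$ values. A nonzero value determines
$j_1,h_1,h_2$, and hence $j_2$, in $O(H^\epsilon)$ ways. The value zero
forces $j_1=0$ and $j_2h_2=k$, which leaves $O(H^{1+\epsilon})$ terms. So
each class contains $O(H^{3+\epsilon}/|k|)$ terms. By orthogonality,
$$
\frac1{2|k|}\sum_{b\bmod 2|k|}|c_{b/2k}(k)|^2\ll\frac{H^{1+\epsilon}}{|k|}.
$$

The set of $\alpha\in\R/\Z$ with $\|2k\alpha\|\le C/N$ consists of $2|k|$
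intervals of length $C/(|k|N)$, centered at the points $b/2k$. Since
$\Phi\ll H^3$, on such an interval
$$
c_\alpha(k)=c_{b/2k}(k)+O\Big(\frac{H^{3+\epsilon}}{|k|N}\Big).
$$
By Cauchy--Schwarz, the integral of $|c_\alpha(k)|$ over this set is
$$
\ll\frac{H^\epsilon}N\Big(\frac{H^{1/2}}{|k|^{1/2}}+\frac{H^3}{|k|N}\Big).
$$
Summing over $k$ proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ae}}
Let $H=N^\vartheta$ with $\vartheta<2/3$. By Lemma~\ref{lem:L1}, the error
term in \eqref{mu3} has integral $O(N^{-\kappa})$ over $0\le\alpha\le1$,
for some $\kappa=\kappa(\vartheta)>0$. The same is true of the error term in
\eqref{mu2}, whose integral is $O(H^{1+\epsilon}/N)$ by \eqref{trivial}.
Choose an integer $D>1/\kappa$ and put $N_i=i^D$. These integrals are
summable along $N_i$. So for each product test function, the error terms
tend to zero along $N_i$ for almost all $\alpha$.

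For almost all $\alpha$ the convergent denominators eventually satisfy
$q_{n+1}\le q_n^2$. Then one of them lies in $[H,H^2]$ for every large $H$,
so \eqref{dioph} holds. By Lemma~\ref{lem:mean} and \eqref{trivial}, the
main terms of \eqref{mu2} and \eqref{mu3} converge to the integrals of the
test functions.

By Fubini's theorem, almost every $\alpha$ therefore satisfies the
hypothesis of Lemma~\ref{lem:vague} along $N_i$. For such $\alpha$ the
measures $\mu_2$ and $\mu_3$ converge vaguely to Lebesgue measure along
$N_i$.

Finally let $N_i\le N<N_{i+1}$. The measure $\mu_r$ belonging to $N$ is
obtained from the one belonging to $N_i$ by a diagonal linear map, followed
by multiplication by $N_i/N$. Since $N_{i+1}/N_i\to1$, the map tends to the
identity and the factor tends to $1$. Hence the convergence holds along all
$N$. \qed

\end{document}
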